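\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Single-Channel Sampling of Infinite Pulse Streams at the Rate of Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream with at most $L$ pulses in every window of length $\tau$ has $2L/\tau$ degrees of freedom per unit time. For general $L$, existing schemes reach this rate only with several channels, while single-channel schemes oversample or need quiet phases between bursts. We show that one channel is enough. We give an explicit real causal filter of length $\tau$ whose uniform samples, taken at exactly $2L/\tau$, determine every such stream of Diracs with bounded amplitudes. No separation, quiet phase or synchronization is needed. Recovery is stable, with a constant that depends on how strongly the pulses cluster and not on $L$. Periodic and finite streams follow as special cases. For any short pulse of known shape, we show that every rate above $2L/\tau$ is achieved by a smooth filter of compact support. Finally, we prove matching lower bounds: the rate and the length of the first filter are minimal, and the critical rate cannot be reached when the filtered pulse is continuous.
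\end{abstract}

\section{Introduction}

A sampling theorem tells us how many numbers per second are needed to describe a class of analog signals, and how to acquire them. For bandlimited signals the Shannon--Nyquist theorem answers both questions. The minimal rate is the number of degrees of freedom per second, and one filter followed by one uniform sampler attains it.

Streams of short pulses, which arise in ultrasound, radar and neural recording, are far from bandlimited. When the pulse shape is known, however, each pulse is described by a delay and an amplitude. A stream with at most $L$ pulses in every window of length $\tau$ therefore has a finite rate of innovation \cite{VMB},
\begin{equation}\label{eq:rho}
\rho=2L/\tau .
\end{equation}
Our aim is to decide whether one filter and one uniform sampler can attain this rate as well.

For periodic streams the answer is known. Vetterli, Marziliano and Blu \cite{VMB} recovered $L$ Diracs per period from $2L+1$ lowpass samples. Tur, Eldar and Friedman \cite{TEF} introduced the compactly supported Sum of Sincs (SoS) filters, which need $2L$ samples and apply to finite streams too.

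Infinite streams are harder, since the filter mixes the pulses of one window with those of its neighbors. The spline method of \cite{DVB} needs a rate of order $L^2/\tau$. The SoS method \cite[Theorem~4]{TEF} needs bursts at known locations, separated by quiet phases, and oversamples by a factor of $2.5$. The rate of innovation was reached in \cite{GTE} with $2L$ channels of modulators and integrators. To our knowledge, it has not been reached with a single channel for general $L$.

In this paper we remove the quiet phases, the known locations and the oversampling from the theorem of \cite{TEF}. We begin with Diracs. We construct a piecewise exponential filter of length $\tau$ whose samples at rate exactly $\rho$ determine the stream, and we prove an explicit error bound in the presence of noise. Instead of isolating the windows from one another, we assign every sample to one sampling interval by a queueing rule. The filter is designed so that the resulting infinite linear system is diagonally dominant, wherever the pulses lie.

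We then treat general pulses. The rate $\rho$ is still attained if no pulse overlaps a sampling instant. For arbitrary delays, every rate above $\rho$ is attained under a mild condition on the pulse spectrum, which holds for all pulses shorter than $1/\rho$. Lower bounds show that the minimal rate is thereby determined in both settings. It is $\rho$ for Diracs, and it is ``any rate above $\rho$, but not $\rho$ itself'' for short integrable pulses. Our results concern fundamental limits. The error constant grows quickly with the size of the pulse clusters, and reconstruction requires a nonlinear fit for which we give no fast algorithm.

Section~\ref{sec:inf} presents the filter and the main theorem, and Section~\ref{sec:per} specializes them to periodic and finite streams. General pulses are treated in Section~\ref{sec:gen} and lower bounds in Section~\ref{sec:low}. Section~\ref{sec:rel} compares the results with earlier work.

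\section{Infinite Stream of Diracs}\label{sec:inf}

\subsection{Problem Formulation}

We write $j=\sqrt{-1}$, use $*$ for convolution, and denote the Fourier transform of $h$ by $H(\omega)=\int h(t)e^{-j\omega t}dt$. A stream of pulses is a finite or countable sum
\begin{equation}\label{eq:model}
x(t)=\sum_l a_l h(t-t_l),\qquad a_l\in\mathbb{C},\quad \sup_l|a_l|<\infty ,
\end{equation}
where $h$ is known and the real delays $t_l$ are distinct. Fix $\rho>0$. For $k\ge1$, let $\F_k$ be the class of streams with at most $k$ delays in every interval $(t,t+2k/\rho]$. By \eqref{eq:rho}, the class we wish to sample is $\F_L$. All the classes $\F_k$ have the same rate of innovation, and $k$ measures how much the pulses may cluster. The smallest class $\F_1$ consists of the streams whose delays are at least $\tau/L$ apart.

The stream is passed through a filter with impulse response $g$ and sampled with period $T$:
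\begin{equation}\label{eq:samples}
c[p]=\sum_l a_l\,\varphi(pT-t_l),\qquad \varphi=h*g,\quad p\in\Z .
\end{equation}
To compare two streams $x$ and $x'$ we use
\[
\nu=\sum_l a_l\delta_{t_l}-\sum_l a'_l\delta_{t'_l},\qquad z[p]=c[p]-c'[p].
\]
We denote the weight of $\nu$ at $t$ by $\nu(t)$ and put $\langle\nu,f\rangle=\sum_t\nu(t)f(t)$. We call $I_n=((n-1)T,nT]$ the $n$th \emph{cell}, and write $\langle\nu,f\rangle_n$ for the same sum restricted to $I_n$. Arbitrarily close pulses cannot be told apart in noise, so we measure the error $\nu$ against smooth test functions $f$, with the norm
\[
\|f\|_K=\max_{0\le r<K}\rho^{-r}\sup|f^{(r)}| .
\]

In the rest of this section $h=\delta$ and $T=1/\rho$. In derivations we choose the unit of time so that $T=1$.

\subsection{The Sampling Filter}

Let $\gamma_d=3d^4$. We use the filter
\begin{equation}\label{eq:filter}
g_L\big((d+\xi)T\big)=\exp\big(d^2\xi-\gamma_d\big),\qquad d=0,\dots,2L-1,\quad 0\le\xi<1,
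\end{equation}
with $g_L=0$ elsewhere. It is causal, takes values in $[0,1]$, and has length $2LT=\tau$. We also allow $L=\infty$ in \eqref{eq:filter}. Every $g_L$ is a truncation of $g_\infty$.

Define the exponential moments of the $n$th cell by
\[
m_n(d)=\sum_{t\in I_n}\nu(t)\,e^{d^2(n-t)} .
\]
Then \eqref{eq:samples} gives
\begin{equation}\label{eq:z}
z[p]=\sum_{0\le d<2L}e^{-\gamma_d}\,m_{p-d}(d).
\end{equation}
Each sample thus mixes moments of different orders from different cells. If a cell holds $\kappa$ points, then any $\kappa$ of its moments determine all the others. The following classical use of Rolle's theorem \cite{Polya} makes this quantitative. Here $\partial=d/d\xi$.

\begin{lemma}\label{lem:rolle}
Let $W$ be a set of $\kappa\ge1$ nonnegative integers, let $X\subset[0,1)$ have $\kappa$ points, and let $f\in C^{\kappa-1}[0,1]$ be real. There are unique numbers $\beta_u$ with $\sum_{u\in W}\beta_ue^{u^2\xi}=f(\xi)$ for all $\xi\in X$. For each $u\in W$ there is $\xi_u\in[0,1)$ such that
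\begin{equation}\label{eq:beta}
\beta_u=e^{-u^2\xi_u}\Bigg(\prod_{r\in W\setminus\{u\}}\frac{\partial-r^2}{u^2-r^2}\,f\Bigg)(\xi_u).
\end{equation}
\end{lemma}

\begin{proof}
If a real function $F$ has $i$ distinct zeros in $[0,1)$, then $(\partial-r^2)F=e^{r^2\xi}\partial(e^{-r^2\xi}F)$ has at least $i-1$. For any real solution $\beta$, the function $F=f-\sum_r\beta_re^{r^2\xi}$ has $\kappa$ zeros. The $\kappa-1$ operators in \eqref{eq:beta} remove all exponentials except the $u$th and leave a zero $\xi_u$. This proves \eqref{eq:beta}. Taking $f=0$ shows that the square system for $\beta$ is nonsingular.
\end{proof}

\subsection{Assigning Samples to Cells}

Let $x,x'\in\F_k$ with $k\le L$, and put $K=2k$. Let $\kappa_n$ be the number of points of $\nu$ in $I_n$. Any $K$ consecutive cells hold at most $K$ points. Think of the points as customers in a queue, and of each sample as serving one customer. The backlog found by cell $n$ is given by Loynes' formula \cite{Loynes}
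\begin{equation}\label{eq:backlog}
b_n=\max_{m\le n}\sum_{r=m}^{n-1}(\kappa_r-1),
\end{equation}
where the empty sum is zero. Any $K$ consecutive terms have a nonpositive sum, so the maximum is attained at some $m$ with $n-K<m\le n$. For this $m$ we have $b_m=0$, since otherwise the sum could be increased by extending it to the left. Consequently:
\begin{itemize}
\item $0\le b_n\le K-1$ and $b_{n+1}=\max(0,b_n+\kappa_n-1)$;
\item among any $K$ consecutive cells there is one with zero backlog.
\end{itemize}
Whenever $b_n=\kappa_n=0$, we add a point of weight zero to $I_n$ and set $\kappa_n=1$, keeping the numbers $b_n$ unchanged. After this, $b_{n+1}=b_n+\kappa_n-1$ for all $n$. Define
\[
W_n=\{b_n,\dots,b_n+\kappa_n-1\}\subset\{0,\dots,K-1\}.
\]
The sets $n+W_n=[n+b_n,\,n+1+b_{n+1})\cap\Z$ partition $\Z$. We assign the samples with indices in $n+W_n$ to cell $n$, so each cell receives as many samples as it has points. Let $n(p)$ be the cell to which sample $p$ is assigned, and let $\lambda(p)=p-n(p)$ be its \emph{lag}. The function $n(p)$ is nondecreasing, and $\lambda(p)=0$ exactly when $b_p=0$.

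Our unknowns are the contributions of the cells to their own samples,
\[
y_p=e^{-\gamma_{\lambda(p)}}\,m_{n(p)}(\lambda(p)).
\]
They form a bounded sequence, because the amplitudes are bounded. If $\kappa_n\ge1$ and $v\ge0$ is not in $W_n$, we apply Lemma~\ref{lem:rolle} to $f=e^{v^2\xi}$ at the points $n-t$ of the cell. This gives $m_n(v)=\sum_{u\in W_n}\beta_{n,u}(v)m_n(u)$, where
\begin{equation}\label{eq:extrap}
\beta_{n,u}(v)=e^{(v^2-u^2)\xi}\prod_{r\in W_n\setminus\{u\}}\frac{v^2-r^2}{u^2-r^2}
\quad\text{for some }\xi\in[0,1).
\end{equation}
Substituting into \eqref{eq:z} yields the square system
\begin{equation}\label{eq:system}
z[p]=y_p+\sum_{q\ne p}E_{pq}\,y_q .
\end{equation}
To describe its entries, put $n=n(q)$, $u=q-n$ and $v=p-n$. Then $E_{pq}=e^{\gamma_u-\gamma_v}\beta_{n,u}(v)$ if $n(p)\ne n$ and $0\le v<2L$, and $E_{pq}=0$ otherwise.

\subsection{Stable Recovery}

The system \eqref{eq:system} becomes diagonally dominant after a rescaling. Let $\theta_0=0$ and $\theta_d=\gamma_d-\gamma_{d-1}+3d$ for $d\ge1$. This sequence is increasing. Define
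\begin{equation}\label{eq:V}
V_p=\begin{cases}0,&\lambda(p)=0,\\ V_{p-1}+\theta_{\lambda(p)},&\lambda(p)\ge1.\end{cases}
\end{equation}
The lag grows by at most one per sample, and it vanishes at least once in any $K$ consecutive samples. Hence $V_p$ is well defined and
\begin{equation}\label{eq:Theta}
0\le V_p\le\Theta:=\sum_{d=1}^{K-1}\theta_d=3(K-1)^4+\tfrac32K(K-1).
\end{equation}

\begin{lemma}\label{lem:dom}
For $p\neq q$,
\[
|E_{pq}|\,e^{V_p-V_q}\le\begin{cases}e^{-2(p-q)},&q<p,\\ 2e^{-3(q-p)},&q>p.\end{cases}
\]
\end{lemma}

\begin{proof}
The proof is given in Appendix~\ref{app:dom}.
\end{proof}

Fix a cell $n$, and choose $N$ with $n<N\le n+K$ and $b_N=0$. The samples assigned to the cells before $N$ are exactly those with $p<N$. Moreover, $E_{pq}\neq0$ implies $n(q)\le p$. The equations \eqref{eq:system} with $p<N$ therefore involve only unknowns with $q<N$. Let
\[
Y=\sup_{p<N}2^pe^{V_p}|y_p| ,
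\]
which is finite. Multiplying \eqref{eq:system} by $2^pe^{V_p}$ and using Lemma~\ref{lem:dom}, we get
\[
Y\le e^{\Theta}\sup_{p<N}2^p|z[p]|+Y\sum_{i\ge1}\big((2e^{-2})^i+2e^{-3i}\big).
\]
The last sum is below $0.38+0.11<1/2$, so $Y\le2e^\Theta\sup_{p<N}2^p|z[p]|$.

Now let $u\in W_n$ and $q=n+u$. For $n<s\le q$ we have $n(s)\le n$, and hence $\lambda(s)\ge s-n\ge1$. Thus $V_q\ge\theta_1+\dots+\theta_u\ge\gamma_u$, and
\begin{equation}\label{eq:mom}
|m_n(u)|=e^{\gamma_u}|y_q|\le2^{-n}Y\le2e^\Theta\sup_{p<n+K}2^{p-n}|z[p]| .
\end{equation}
Finally, let $f$ be a real test function on the cell, which we may assume holds at least one point. Applying Lemma~\ref{lem:rolle} to $\xi\mapsto f(n-\xi)$ gives $\langle\nu,f\rangle_n=\sum_{u\in W_n}\beta_um_n(u)$. By \eqref{eq:beta},
\[
|\beta_u|\le\|f\|_K\prod_{r\in W_n\setminus\{u\}}(1+r^2)\le K^{2K-2}\|f\|_K .
\]
There are at most $K$ terms, so together with \eqref{eq:mom} this proves our main result.

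\begin{theorem}\label{thm:main}
Let $1\le k\le L\le\infty$ with $k$ finite, and put $K=2k$. Sample two streams of Diracs $x,x'\in\F_k$ with the filter $g_L$ at rate $1/T=\rho$. Then for every cell $n$ and every real $f\in C^{K-1}(\overline{I_n})$,
\begin{equation}\label{eq:main}
|\langle\nu,f\rangle_n|\le C_k\,\|f\|_K\sup_{p<n+K}2^{p-n}\,\big|c[p]-c'[p]\big| ,
\end{equation}
where
\[
C_k=2K^{2K-1}\exp\!\big(3(K-1)^4+\tfrac32K(K-1)\big).
\]
In particular, every stream with at most $L$ Diracs in each window $(t,t+\tau]$ is uniquely determined by its samples at rate $2L/\tau$, taken through a single real filter of length $\tau$.
\end{theorem}

Uniqueness follows from \eqref{eq:main} by choosing $f$ to vanish at all points of the cell but one. Note that $C_k$ depends neither on $L$ nor on the distances between the pulses, and that the one filter $g_\infty$ serves all the classes $\F_k$ at once.

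\subsection{Reconstruction and Noise}

A stream in $\F_L$ that has a starting time can be reconstructed exactly, cell by cell, with delay $\tau$. Suppose that the pulses before $I_n$ are known, and subtract their contribution from the samples. Find any set of at most $L$ Diracs in $I_n\cup\dots\cup I_{n+2L-1}$ that reproduces the next $2L$ samples. The true pulses form one such set, because the filter is causal. By Theorem~\ref{thm:main}, all such sets agree on $I_n$. We keep the pulses in $I_n$ and move on to the next cell.

With noise, or without a starting time, a finite window of samples can be used instead.

\begin{corollary}\label{cor:noise}
In the setting of Theorem~\ref{thm:main}, suppose that the samples of $x$ are observed with errors of size at most $\eta$. Let $x'\in\F_k$ be any stream whose samples are within $\eta$ of the observations for $n-M\le p<n+K$. If the amplitudes of both streams are bounded by $A$, then
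\[
|\langle\nu,f\rangle_n|\le\epsilon\|f\|_K,\qquad \epsilon=C_k\big(2^K\eta+3kA\,2^{-M}\big).
\]
\end{corollary}

\begin{proof}
Inside the window $|z[p]|\le2\eta$. Before it, $|z[p]|\le2kA\sum_{d\ge0}e^{d^2-\gamma_d}\le3kA$. Now apply \eqref{eq:main}.
\end{proof}

For $k=1$, a cell contains at most one true pulse $(t,a)$ and one estimated pulse $(t',a')$. The test functions $1$ and $(\,\cdot-t')/T$ give
\[
|a-a'|\le\epsilon,\qquad |a|\,|t-t'|\le\epsilon T .
\]
A pulse that is missed, or a spurious one, has amplitude at most $\epsilon$. Hence for well separated pulses the errors are linear in the noise, with a constant that is the same for every $L$.

\section{Periodic and Finite Streams}\label{sec:per}

A $\tau$-periodic stream with $L$ Diracs per period belongs to $\F_L$, and its samples have period $2L$. Next, consider a finite stream of $L$ Diracs in $(0,\tau]$. For $1\le p\le2L$ we have $-\tau\le pT-t_l<\tau$, so only two periods of its periodic extension contribute to $c[p]$. As in \cite{TEF}, the periodic samples can then be obtained from the finite stream by repeating the filter. This gives the next result.

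\begin{corollary}\label{cor:per}
Let $T=\tau/(2L)$. The $2L$ samples $c[1],\dots,c[2L]$ determine every $\tau$-periodic stream with $L$ Diracs per period when the filter is $g_L(t)$. They determine every stream of $L$ Diracs in $(0,\tau]$ when the filter is $g_L(t)+g_L(t+\tau)$.
\end{corollary}

Both filters are real. No real filter whose $\tau$-periodization $\tilde g$ is continuous can do this in the periodic case. Indeed, $\det[\tilde g(pT-qT-s)]_{p,q=1}^{2L}$ changes sign when $s$ increases by $T$, since an even number of columns is permuted cyclically. The determinant therefore vanishes for some $s$. Splitting a null vector into two halves gives two different streams with the same samples.

\section{Streams of General Pulses}\label{sec:gen}

\subsection{Pulses That Avoid the Sampling Instants}

The filter \eqref{eq:filter} is a single exponential on each cell. It therefore sees a pulse that lies inside a cell as a multiple of a Dirac.

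\begin{corollary}\label{cor:guard}
Let $T=1/\rho$, and let $h\in L^1$ be nonzero and supported in $[0,R]$ with $R<T$. There is a filter of length $\tau$ whose samples determine every stream in $\F_L$ for which each interval $[t_l,t_l+R]$ lies in a single cell.
\end{corollary}

\begin{proof}
Take $T=1$. The function $\mathcal{L}(s)=\int h(t)e^{-st}dt$ is entire and not identically zero. Choose $\alpha\in[0,1]$ with $\mathcal{L}(d^2+\alpha)\neq0$ for $0\le d<2L$, and set
\[
g(d+\xi)=e^{\alpha\xi}g_L(d+\xi)/\mathcal{L}(d^2+\alpha).
\]
A pulse with $t_l=n-\xi_l\in I_n$ contributes $a_le^{\alpha\xi_l}g_L(d+\xi_l)$ to sample $n+d$. So the samples are those of a stream of Diracs with amplitudes $a_le^{\alpha\xi_l}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Arbitrary Delays}

When the delays are unrestricted, Section~\ref{sec:low} shows that the rate $\rho$ is out of reach for integrable pulses. An arbitrarily small excess is sufficient, however. The SoS scheme assumes that $H$ is nonzero at $2L$ consecutive multiples of $2\pi/\tau$. We use the continuous analog of this assumption:
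\begin{equation}\label{eq:band}
H\ \text{has no zero on some closed interval of length } 2\pi\rho .
\end{equation}

\begin{theorem}\label{thm:gen}
Let $h\in L^1$ satisfy \eqref{eq:band}, or let $h=\delta$. Let $1/T>\rho$. For every finite $L$ there is an infinitely differentiable filter $g$ of compact support with the following property. For all $k\le L$, all $x,x'\in\F_k$, and all $f\in C^{2k-1}(\R)$ supported in an interval of length $1/\rho$,
\begin{equation}\label{eq:gen}
|\langle\nu,f\rangle|\le C'_k\,\|f\|_{2k}\sup_p\big|c[p]-c'[p]\big| .
\end{equation}
The constant $C'_k$ depends only on $k,h,\rho,T$, and $\sup|g|$ is bounded independently of $L$. In particular, the samples determine every stream in $\F_L$.
\end{theorem}

\begin{proof}
The proof is given in Appendix~\ref{app:gen}.
\end{proof}

For short pulses no assumption on the spectrum is needed.

\begin{corollary}\label{cor:short}
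Theorem~\ref{thm:gen} holds for every nonzero $h\in L^1$ supported in an interval of length $R<1/\rho$.
\end{corollary}

\begin{proof}
After a time shift, $H$ is entire and $|H(s)|\le\|h\|_1e^{R|\operatorname{Im}s|/2}$. Fix a real point at which $H\ne0$, and let $\mathcal{N}(r)$ count the zeros within distance $r$ of it. Jensen's formula gives
\[
\int_0^r\mathcal{N}(t)\,\frac{dt}{t}\le\frac{Rr}{\pi}+O(1).
\]
If \eqref{eq:band} fails, then $\mathcal{N}(r)\ge r/(\pi\rho)-O(1)$. Letting $r\to\infty$ gives $R\ge1/\rho$.
\end{proof}

The length $1/\rho$ cannot be increased. Let $h(t)=h_0(t)-h_0(t-1/\rho)$, where $h_0$ is arbitrarily short. Then $\sum_{l\in\Z}h(t-l/\rho)=0$, so the even terms and the negated odd terms are two streams in $\F_1$ with the same waveform. Likewise, the interval in \eqref{eq:band} cannot be taken open. The spectrum of a rectangular pulse of width $2/\rho$ has no zero in $(-\pi\rho,\pi\rho)$, yet all shifts of the stream $\sum_lh(t-2l/\rho)$ are equal almost everywhere.

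Theorem~\ref{thm:gen} also covers the \emph{block model} of \cite{GTE}, in which only the fixed windows $(m\tau,(m+1)\tau]$, $m\in\Z$, are limited to $L$ pulses. An interval $(t,t+J\tau]$ then holds at most $(J+1)L$ pulses. Such streams therefore lie in $\F_{(J+1)L}$ with $\rho$ replaced by $\rho(J+1)/J$. Condition \eqref{eq:band} persists for large $J$ by continuity, so every rate above $\rho$ suffices.

\section{Lower Bounds}\label{sec:low}

We now consider an arbitrary measurable response $\varphi=h*g$ such that
\begin{equation}\label{eq:decay}
\sum_{p\in\Z}\ \sup_{pT\le t<(p+1)T}|\varphi(t)|<\infty .
\end{equation}
If $g$ satisfies \eqref{eq:decay} and $h\in L^1$, then $\varphi$ satisfies \eqref{eq:decay} and is continuous. We say that the scheme \emph{fails} on a class if two of its members have different parameters and the same samples.

\begin{theorem}\label{thm:low}
Let $\varphi$ satisfy \eqref{eq:decay}.
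\begin{enumerate}
\item If $1/T<\rho$, the scheme fails on $\F_1$, and hence on $\F_L$.
\item If $1/T=\rho$ and $\varphi$ is continuous, the scheme fails on $\F_1$. Moreover, no bound of the form \eqref{eq:gen} holds, even for streams with finitely many pulses.
\item If $\varphi$ has compact support and the scheme does not fail on $\F_L$, then the set $\{\varphi\neq0\}$ has measure at least $2LT$.
\item If $1/T=\rho$, the scheme fails on the block model.
\end{enumerate}
When $\varphi$ is real, these statements hold for real amplitudes as well.
\end{theorem}

\begin{proof}
Take $T=1$. To show failure, we find a nonzero $\nu$ with bounded weights and zero samples, and write it as a difference of two members of the class. For real $\varphi$, we replace $\nu$ by its real or imaginary part.

1) Choose positive integers $r<s$ with $r/s\ge1/\rho$. Put $s$-periodic weights on the lattice $(r/s)\Z$. The samples are $r$-periodic, so they vanish for some nonzero choice of the $s$ weights. The even and the odd lattice points each support a stream in $\F_1$.

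2) The Zak transform $Z(\xi,\omega)=\sum_d\varphi(\xi+d)e^{-jd\omega}$ is continuous, and $Z(\xi+1,\omega)=e^{j\omega}Z(\xi,\omega)$. As is well known \cite{Groch}, it must have a zero $(\xi_0,\omega_0)$. Otherwise the winding number of $\omega\mapsto Z(\xi,\omega)$ would be constant in $\xi$ and would also increase by one from $\xi$ to $\xi+1$. The measure $\nu=\sum_le^{jl\omega_0}\delta_{l-\xi_0}$ has samples $e^{jp\omega_0}Z(\xi_0,\omega_0)=0$, and we split it into even and odd points.

If the weights are multiplied by $\max(0,1-|l|/N)$, the samples are bounded by
\[
\sum_d|\varphi(\xi_0+d)|\min(1,|d|/N).
\]
This tends to zero as $N\to\infty$, while the weight at $l=0$ remains one.

3) For $\xi\in[0,1)$, let $S(\xi)=\{d\in\Z:\varphi(\xi+d)\neq0\}$. Only finitely many such sets occur. Suppose that $2L$ values of $\xi$ share a set with fewer than $2L$ elements. Then a nonzero combination of Diracs at the points $-\xi$ has zero samples, and it splits into two streams of at most $L$ pulses. Hence $|S(\xi)|\ge2L$ for all but finitely many $\xi$. Integrating over $\xi$ gives the claim.

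4) Let $K=2L$ and choose a set $X$ of $K$ points in $(0,1)$. Let $\mathbf{A}$ map square summable weights on $X+K\Z$ to their samples. This is a block convolution with a continuous $K\times K$ symbol. If the symbol is singular at some frequency, there is a bounded null vector supported on $K$ points per block, and we are done. Otherwise $\mathbf{A}$ is invertible.

In that case, delay by one unit all the points $X+mK$ with $m<0$. Each block still contains $K$ points. The new sampling operator is $\mathbf{B}=\mathbf{AQ}+\mathbf{UA}(\mathbf{I}-\mathbf{Q})$, where $\mathbf{U}$ is the unit delay and $\mathbf{Q}$ keeps the entries with nonnegative index. Since $\mathbf{A}$ is a norm limit of banded operators, $\mathbf{AQ}-\mathbf{QA}$ is compact. So $\mathbf{B}$ is a compact perturbation of $(\mathbf{Q}+\mathbf{U}(\mathbf{I}-\mathbf{Q}))\mathbf{A}$. The first factor is onto and has a one-dimensional null space. Thus $\mathbf{B}$ is a Fredholm operator of index one, and it has a nonzero null vector. We split its points into two groups of $L$ in each block.
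\end{proof}

Parts 1 and 3 show that the rate and the filter length in Theorem~\ref{thm:main} are minimal. Part 2 shows that the filter in that theorem has to be discontinuous, and that the strict inequality in Theorem~\ref{thm:gen} is necessary for $h\in L^1$. Part 4 shows that at the critical rate the sliding windows cannot be replaced by fixed ones.

\section{Related Work}\label{sec:rel}

\subsection{Periodic and Finite Streams}

The SoS filters \cite[Theorems~1 and~3]{TEF} already use the minimal number $2L$ of samples, for general pulses and with a closed-form decoder. Further compactly supported kernels of this kind were constructed in \cite{MS}. Real SoS filters need $2L+1$ samples, and for finite streams of Diracs the filter in \cite{TEF} has length $3\tau$. Corollary~\ref{cor:per} uses $2L$ samples from a real filter of length $2\tau$.

\subsection{Infinite Streams}

The methods of \cite{DVB,TEF} reduce an infinite stream to separate finite problems, and the room needed to separate them is the source of their oversampling. A sequential decoder with sliding windows was developed in \cite{OUD}. In \cite{TEF}, bursts of length $\tau_b$ with $L$ pulses are followed by quiet phases of length $1.5\tau_b$, and the sampling rate is $2L/\tau_b$. If the bursts start at least $2.5\tau_b$ apart, an interval of length $2.5J\tau_b$ meets at most $J+1$ of them. Theorem~\ref{thm:gen} then gives recovery at every rate above $2L/(2.5\tau_b)$, with the burst locations unknown.

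The multichannel scheme of \cite{GTE} attains $\rho$ on the block model, provided that no pulse crosses a block boundary. By Theorem~\ref{thm:low}, no single time-invariant filter satisfying \eqref{eq:decay} does so, even for Diracs. By Theorem~\ref{thm:gen}, one filter comes arbitrarily close and allows pulses to cross the boundaries. Table~\ref{tab:cmp} collects these comparisons.

Two earlier causal constructions are close to ours in spirit. Seelamantula and Unser \cite{SU08,SU09} treat at most one Dirac per sampling period with two kernels, which they also combine into one. Ramesh, Atallah and Sun \cite{RAS} recover causal bilevel signals, whose amplitudes are known, at the maximal local rate of innovation.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{Schemes for infinite streams}
\label{tab:cmp}
\centering
\begin{tabular}{l||c|l|l|l}
\hline\hline
Method & Channels & Pulse & Constraint on the delays & Rate\\
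\hline\hline
Splines \cite{DVB} & 1 & Dirac & Sliding window & Order $L\rho$\\
SoS \cite{TEF} & 1 & Finite support & Known bursts, quiet phases & $2.5\rho$ (Diracs)\\
Multichannel \cite{GTE} & $2L$ & Inside one block & Fixed blocks & $\rho$\\
\hline
Theorem~\ref{thm:main} & 1 & Dirac & Sliding window & $\rho$\\
Theorem~\ref{thm:gen} & 1 & Satisfying \eqref{eq:band} & Sliding window or fixed blocks & Any rate above $\rho$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Coding and Density Theorems}

Theorem~\ref{thm:main} has a discrete counterpart in convolutional codes with maximum distance profile, which correct the largest possible number of erasures in every sliding window \cite{GRS,TRS}. The idea of making such a Toeplitz system nonsingular through rapidly separating exponents appears in \cite{ANP}. In our problem the positions form a continuum, they may be arbitrarily close, and the stream need not have a beginning. This is why uniform quantitative bounds are needed.

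The bandlimited step in the proof of Theorem~\ref{thm:gen} is classical in substance. It is a form of Beurling's interpolation theorem \cite{Beur} with a weakened gap condition, as in \cite{BKL}, and it uses a product estimate of Levinson's type \cite{Lev}. Density conditions of this kind were applied to superresolution on a grid in \cite{Don}, and to delay-Doppler identification in \cite{VAB}. What Theorem~\ref{thm:gen} adds is their realization with a compactly supported filter and a general pulse.

\section{Conclusions}

We showed that infinite streams of Diracs can be sampled exactly at their rate of innovation by one causal filter of minimal length, with stable recovery and without quiet phases. For integrable pulses shorter than $1/\rho$ with arbitrary delays, we showed that recovery is possible if and only if the rate exceeds $\rho$.

Three questions remain open. The constant $C_k$ grows like $\exp(O(k^4))$, and we do not claim that this is optimal. We do not know a decoder at the critical rate whose cost is polynomial in $L$. Finally, for long pulses that violate \eqref{eq:band} but whose parameters are still identifiable from the waveform, we have not determined the minimal rate.

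\appendices

\section{Proof of Lemma~\ref{lem:dom}}\label{app:dom}

Assume $E_{pq}\ne0$. Put $n=n(q)$, $u=q-n\in W_n$, $v=p-n\notin W_n$ and $\beta=\beta_{n,u}(v)$. Then $v\ge0$ and $|E_{pq}|=e^{\gamma_u-\gamma_v}|\beta|$.

\emph{Case $q>p$.} Here $v<b_n\le u$, so $u\geq1$ and the exponential in \eqref{eq:extrap} is at most one. Let $w=\max W_n$. The factors with $r>u$ have product
\[
\prod_{r=u+1}^{w}\frac{(r-v)(r+v)}{(r-u)(r+u)}
=\binom{2u}{u-v}\frac{\binom{2w}{w-u}}{\binom{2w}{w-v}}
\le\binom{2u}{u-v}\le2^{2u-1}.
\]
The factors with $r<u$ have a product whose absolute value is at most
\[
\prod_{r=b_n}^{u-1}\frac{r-v}{u-r}=\binom{u-1-v}{u-b_n}\le2^{u-1}.
\]
Hence $|\beta|\le8^u/4$, regardless of the number of points in the cell.

For $p<s\le q$ we have $n(s)\le n$, so $\lambda(s)\ge s-n\ge1$. By \eqref{eq:V},
\[
V_q-V_p\ge\sum_{r=v+1}^u\theta_r\ge\gamma_u-\gamma_v+3u+3(u-v-1).
\]
Since $8<e^3$ and $u\ge1$, we conclude that
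\[
|E_{pq}|e^{V_p-V_q}\le\tfrac14(8e^{-3})^ue^{-3(u-v-1)}\le2e^{-3(u-v)}=2e^{-3(q-p)} .
\]

\emph{Case $q<p$.} Here $W_n\subset\{0,\dots,v-1\}$. The product in \eqref{eq:extrap} has at most $v-1$ factors, each of absolute value at most $v^2$. Using $2\ln v\le v+1$, we obtain
\[
|\beta|\le e^{v^2}v^{2(v-1)}\le e^{2v^2-1}.
\]
For $q<s<p$ we have $n(s)\ge n$, so $\lambda(s)\le s-n$. For $s=p$ we have $n(p)>n$, so $\lambda(p)\le v-1$. In both branches of \eqref{eq:V}, $V_s-V_{s-1}\le\theta_{\lambda(s)}$. Therefore
\[
V_p-V_q\le\sum_{r=u+1}^v\theta_r-(\theta_v-\theta_{v-1})
\le\gamma_v-\gamma_u+\tfrac32v(v+1)-(\theta_v-\theta_{v-1}),
\]
and
\[
\ln\big(|E_{pq}|e^{V_p-V_q}\big)\le2v^2-1+\tfrac32v(v+1)-(\theta_v-\theta_{v-1}).
\]
For $v=1$ we have $\theta_1-\theta_0=6$, and the right side equals $-2$. For $v\ge2$ we have $\theta_v-\theta_{v-1}=36(v-1)^2+9\ge9v^2$, and the right side is at most $-2v$. Since $p-q=v-u\le v$, the lemma follows.

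\section{Proof of Theorem~\ref{thm:gen}}\label{app:gen}

Take $\rho=1$, so that $T<1$. We may assume that the interval in \eqref{eq:band} is $[-\pi,\pi]$. Indeed, if its center is $\omega_0$, we replace $h$ by $he^{-j\omega_0t}$, $a_l$ by $a_le^{-j\omega_0t_l}$ and $f$ by $fe^{j\omega_0t}$, and multiply the resulting filter by $e^{j\omega_0t}$. This changes only the constants.

Choose $0<\varepsilon\le1$ such that $\pi+2\varepsilon<\pi/T$ and $H\neq0$ on $[-\pi-2\varepsilon,\pi+2\varepsilon]$. Fix an even Schwartz function $\varphi_0$ whose transform is supported in this interval and equals one on $[-\pi-\varepsilon,\pi+\varepsilon]$. Fix also a Schwartz function $\psi$ whose transform is nonzero, even, nonnegative and supported in $[-\varepsilon,\varepsilon]$. Then $\psi>0$ on $[-1/2,1/2]$.

Put $K=2k$. The measure $\nu$ has at most $K$ points in each interval $(t,t+K]$. Let $\|\nu\|$ be the supremum of $|\langle\nu,f\rangle|$ over all $f\in C^{K-1}(\R)$ with $\|f\|_K\le1$ that are supported in an interval of length one. This is finite because the amplitudes are bounded. Below, $C$ denotes constants that depend only on $K$ and the fixed data.

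\emph{Step 1: a product estimate.} Let $\zeta_m$ be real with $|\zeta_m-m|\le1/2$ for $m\neq0$, and put
\[
G_0(s)=\prod_{m\ge1}(1-s/\zeta_m)(1-s/\zeta_{-m}).
\]
The $m$th term is $1+O(m^{-2})$, uniformly in the $\zeta_m$ and on bounded sets. So $G_0$ is entire. For real $|s|\le1/4$ every linear factor is at least $1/2$, and hence $G_0(s)\ge1/C$ there. We claim that
\begin{equation}\label{eq:G0}
|G_0(s)|\le C(1+|s|)\,e^{\pi|\operatorname{Im}s|}.
\end{equation}
Let $|\operatorname{Im}s|\ge1$, and compare with the product for $\sin(\pi s)/(\pi s)$. We have
\[
\left|\frac{1-s/\zeta_m}{1-s/m}\right|\le
\begin{cases}
\Big(1-\dfrac1{2|m|}\Big)^{-1}\Big(1+\dfrac1{2|m-s|}\Big),&0<|m|\le2|s|,\\[2mm]
1+2|s|/m^2,&|m|>2|s|.
\end{cases}
\]
The product over the first range is $O(|s|^2)$, and the product over the second is $O(1)$. This proves \eqref{eq:G0} for $|\operatorname{Im}s|\ge1$. It extends to all $s$, since the modulus of each factor of $G_0$ increases with $|\operatorname{Im}s|$.

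\emph{Step 2: bandlimited interpolation.} Let $\|f\|_K\le1$, and after a translation assume that $f$ is supported in $[-1/2,1/2]$. Add points of weight zero to $\nu$ so that each interval $(mK-K/2,\,mK+K/2]$ contains exactly $K$ points. Arrange the points of the intervals with $m\ne0$ into $K$ sequences $(K\zeta_m)$ as in Step~1. Let $G(t)$ be the product of the $K$ corresponding functions $G_0(t/K)$. Then $G$ vanishes at all these points, and
\[
|G(s)|\le C(1+|s|)^Ke^{\pi|\operatorname{Im}s|},\qquad G\ge1/C\ \text{ on }[-1/2,1/2].
\]
By Cauchy's estimates, the function $f/(G\psi)$, extended by zero, has derivatives up to order $K-1$ bounded by $C$. Let $P$ be the polynomial of degree less than $K$ that interpolates it at the $K$ points of the central interval. The divided differences in Newton's formula are bounded by these derivatives. So the coefficients of $P$ are bounded by $C$, however close the points are.

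The function $F=PG\psi$ equals $f$ at every point of $\nu$, and $|F(t)|\le C(1+|t|)^{-2}$. By the Paley--Wiener--Schwartz theorem, its spectrum lies in $[-\pi-\varepsilon,\pi+\varepsilon]$. Undoing the translation, we obtain $T\sum_p|F(pT)|\le B_K$, with $B_K$ independent of $\nu$ and $f$. The sampling theorem gives $F(t)=T\sum_pF(pT)\varphi_0(pT-t)$. Pairing with $\nu$ and taking the supremum over $f$,
\begin{equation}\label{eq:BL}
\|\nu\|\le B_K\sup_p|(\nu*\varphi_0)(pT)| .
\end{equation}

\emph{Step 3: compact support.} By Wiener's lemma \cite{RS}, if $h\in L^1$ and $H$ has no zero on a compact set, then some $w\in L^1$ has transform $1/H$ on that set. We apply this on the spectrum of $\varphi_0$, so that $h*w*\varphi_0=\varphi_0$. If $h=\delta$, we take $w=\delta$.

Let $w_S$ be the restriction of $w$ to $[-S,S]$. Let $\varphi_S(t)=\chi(t/S)\varphi_0(t)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to one near the origin. The filter $g=w_S*\varphi_S$ is smooth and compactly supported, and $\sup|g|\le\|w\|_1\sup|\varphi_0|$. The error
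\[
\Delta=h*g-\varphi_0=h*w_S*(\varphi_S-\varphi_0)+h*(w_S-w)*\varphi_0
\]
satisfies $\|\Delta^{(r)}\|_1\to0$ as $S\to\infty$, for every $r$.

Decompose $\Delta(t-\cdot)$ by a smooth partition of unity consisting of equally spaced translates of one function supported in a unit interval. On each unit interval $I$ we have $\sup_I|\Delta^{(r)}|\le\int_I(|\Delta^{(r)}|+|\Delta^{(r+1)}|)$. Summing over the pieces gives
\[
|(\nu*\Delta)(t)|\le D_K\|\nu\|\sum_{r=0}^K\|\Delta^{(r)}\|_1 ,
\]
where $D_K$ depends only on $K$. Choose $S$ so large that $B_KD_K\sum_{r=0}^K\|\Delta^{(r)}\|_1\le1/2$ for $K=2,4,\dots,2L$. Since $(\nu*\varphi_0)(pT)=z[p]-(\nu*\Delta)(pT)$, the bound \eqref{eq:BL} becomes
\[
\|\nu\|\le B_K\sup_p|z[p]|+\tfrac12\|\nu\| .
\]
Hence $\|\nu\|\le2B_K\sup_p|z[p]|$, which is \eqref{eq:gen}.

\begin{thebibliography}{99}

\bibitem{VMB} M.~Vetterli, P.~Marziliano, and T.~Blu, ``Sampling signals with finite rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol.~50, no.~6, pp.~1417--1428, 2002.

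\bibitem{TEF} R.~Tur, Y.~C. Eldar, and Z.~Friedman, ``Innovation rate sampling of pulse streams with application to ultrasound imaging,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~4, pp.~1827--1842, 2011. arXiv:1003.2822.

\bibitem{DVB} P.~L. Dragotti, M.~Vetterli, and T.~Blu, ``Sampling moments and reconstructing signals of finite rate of innovation: Shannon meets Strang--Fix,'' \emph{IEEE Trans. Signal Process.}, vol.~55, no.~5, pp.~1741--1757, 2007.

\bibitem{GTE} K.~Gedalyahu, R.~Tur, and Y.~C. Eldar, ``Multichannel sampling of pulse streams at the rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~4, pp.~1491--1504, 2011. arXiv:1004.5070.

\bibitem{Polya} G.~P\'olya, ``On the mean-value theorem corresponding to a given linear homogeneous differential equation,'' \emph{Trans. Amer. Math. Soc.}, vol.~24, pp.~312--324, 1922.

\bibitem{Loynes} R.~M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~58, pp.~497--520, 1962.

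\bibitem{Groch} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.

\bibitem{MS} S.~Mulleti and C.~S. Seelamantula, ``Paley--Wiener characterization of kernels for finite-rate-of-innovation sampling,'' \emph{IEEE Trans. Signal Process.}, vol.~65, no.~22, pp.~5860--5872, 2017.

\bibitem{OUD} J.~O\~nativia, J.~A. Urig\"uen, and P.~L. Dragotti, ``Sequential local FRI sampling of infinite streams of Diracs,'' in \emph{Proc. IEEE ICASSP}, 2013, pp.~5440--5444.

\bibitem{SU08} C.~S. Seelamantula and M.~Unser, ``A generalized sampling method for finite-rate-of-innovation-signal reconstruction,'' \emph{IEEE Signal Process. Lett.}, vol.~15, pp.~813--816, 2008.

\bibitem{SU09} C.~S. Seelamantula and M.~Unser, ``A method for generalized sampling and reconstruction of finite-rate-of-innovation signals,'' in \emph{Proc. SampTA}, Marseille, 2009.

\bibitem{RAS} G.~Ramesh, E.~Atallah, and Q.~Sun, ``Recovery of bilevel causal signals with finite rate of innovation using positive sampling kernels,'' arXiv:1304.7025, 2013.

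\bibitem{GRS} H.~Gluesing-Luerssen, J.~Rosenthal, and R.~Smarandache, ``Strongly-MDS convolutional codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, pp.~584--598, 2006.

\bibitem{TRS} V.~Tom\'as, J.~Rosenthal, and R.~Smarandache, ``Decoding of convolutional codes over the erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~1, pp.~90--108, 2012.

\bibitem{ANP} P.~Almeida, D.~Napp, and R.~Pinto, ``A new class of superregular matrices and MDP convolutional codes,'' \emph{Linear Algebra Appl.}, vol.~439, pp.~2145--2157, 2013.

\bibitem{Beur} A.~Beurling, \emph{The Collected Works of Arne Beurling, Vol.~2: Harmonic Analysis}. Birkh\"auser, 1989.

\bibitem{BKL} C.~Baiocchi, V.~Komornik, and P.~Loreti, ``Ingham--Beurling type theorems with weakened gap conditions,'' \emph{Acta Math. Hungar.}, vol.~97, pp.~55--95, 2002.

\bibitem{Lev} N.~Levinson, \emph{Gap and Density Theorems}. American Mathematical Society, 1940.

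\bibitem{Don} D.~L. Donoho, ``Superresolution via sparsity constraints,'' \emph{SIAM J. Math. Anal.}, vol.~23, no.~5, pp.~1309--1331, 1992.

\bibitem{VAB} V.~Vla\v{c}i\'c, C.~Aubel, and H.~B\"olcskei, ``Beurling-type density criteria for system identification,'' arXiv:2101.09341, 2021.

\bibitem{RS} H.~Reiter and J.~D. Stegeman, \emph{Classical Harmonic Analysis and Locally Compact Groups}, 2nd~ed. Oxford University Press, 2000.

\end{thebibliography}

\end{document}
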